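\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\heta}{\widehat{\eta}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tE}{\widetilde{E}}

\title{A short proof of the acyclicity criterion\\ for coefficient systems on buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Grosse-Kl\"onne's local criterion for the vanishing of the cohomology, or homology, of a coefficient system on an arbitrary affine building of type $\tA_d$. The geometric input is an integer valued height function and a single retraction onto an apartment. We also shorten the deduction of de Shalit's conjecture on $p$-adic hyperplane arrangements from the criterion. The only fact about Orlik-Solomon algebras that we quote is that they are free modules.
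\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $\cF$ be a cohomological coefficient system (ccs) on an oriented affine building $X$ of type $\tA_d$, and let $1\le k\le d$. The main theorem of \cite{gk} says that $H^k(X,\cF)$ vanishes as soon as $\cF$ satisfies a local condition $\cS(k)$. Our aim is a simpler proof of this theorem in the same generality. In particular, $X$ need not be thick, be locally finite or come from a group, and the condition is imposed in the one degree $k$ only.

The condition is as follows. For a pointed $(k-1)$-simplex $\heta$, the vertices which can be put in front of $\heta$ to give a pointed $k$-simplex form a partially ordered set $N_{\heta}$. A subset $M$ of it is {\it stable} if it contains a greatest lower bound (in $N_{\heta}$) for any two of its elements. Then $\cS(k)$ asks that, for stable $M$, every compatible family of sections over the simplices $\eta\cup\{z\}$, $z\in M$, comes from a section over $\eta$.

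We keep the plan of \cite{gk}, which is to solve the equation $\partial b=c$ by working outwards from a base vertex. What changes is the way distance is measured. In \cite{gk} the distance is a lexicographically ordered $d$-tuple, defined by coordinates. One must show that it is independent of the apartment, analyse it along Euclidean geodesics, and prove by an indirect argument that the resulting sets $M$ are stable (\cite{gk} 1.3--1.6). We use instead the least weight $h(x)\in\Z_{\ge0}$ of an edge path from the base vertex to $x$. This definition involves no apartment. One retraction shows that the neighbours of $x$ of smaller height are {\it exactly} the elements of $N_x$ above a single vertex, which makes stability immediate. Filtering by the sum of the $k$ largest heights in a simplex then gives both the cohomological and the homological criterion, with no computation of coboundaries.

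The function $h$ is the analogue for buildings of Bestvina's non-symmetric distance for Artin groups of finite type \cite{be}; for its use on $\tA_n$-like complexes see \cite{hp}, \cite{hu}. Bestvina, and Charney, Meier and Whittlesey (\cite{cmw} \S3) for Garside groups, use such a function as a Morse function to prove contractibility. Lemma \ref{lower} below is the counterpart of their description of descending links. They derive it from greedy normal forms, which we do not need.

The principal application in \cite{gk} is de Shalit's conjecture: the ccs of Orlik-Solomon algebras attached to any set of hyperplanes over a local field is acyclic. It had been proved by de Shalit \cite{ds} for $d\le2$ and for the set of all rational hyperplanes, and by Alon \cite{al} for finite sets. The verification of $\cS(k)$ in \cite{gk} 2.1--2.6 uses compatible families of orderings of the hyperplanes, generalized broken circuit bases, and a simultaneous induction on three statements with a comparison of ranks. In section \ref{arr} we replace these by one lifting argument, valid over any coefficient ring. We leave aside the other application in \cite{gk}, to the resolutions of Schneider and Stuhler, for which see also \cite{ms} and \cite{bs}. No result of \cite{gk} is assumed in what follows.

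\section{The vanishing criterion}\label{crit}

Fix $d\ge1$ and an affine building $X$ of type $\tA_d$. Simplices are regarded as sets of vertices, and two vertices are {\it neighbours} if they span an edge. Recall from \cite{br}, Chapter IV, that $X$ is a flag complex, that its apartments are full subcomplexes, and that any two simplices lie in a common apartment. Moreover, for a chamber $C$ of an apartment $\Sigma$ there is a type preserving simplicial retraction $\rho:X\to\Sigma$ which maps every apartment containing $C$ isomorphically onto $\Sigma$.

We orient $X$ by numbering the types of vertices cyclically along the Coxeter diagram, and write $t(x)\in\Z/(d+1)$ for the type of $x$. Let $\ell(x,y)\in\{0,\ldots,d\}$ represent $t(y)-t(x)$. A {\it pointed simplex} is an enumeration $(x_1,\ldots,x_k)$ of the vertices of a simplex which follows the cyclic order of types, that is,
$$\ell(x_1,x_k)>\ell(x_2,x_k)>\ldots>\ell(x_k,x_k)=0.$$

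We use the standard coordinates on apartments. The vertices of an apartment are identified with $\Z^{d+1}/\Z(1,\ldots,1)$, and any one of them may serve as origin. The neighbours of $x$ in the apartment are the $x+e_J$, where $e_J$ is the characteristic vector of a subset $\emptyset\ne J\subsetneq\{0,\ldots,d\}$, and $\ell(x,x+e_J)=|J|$. Such neighbours span a simplex together with $x$ if and only if their sets $J$ form a chain.

Let $N_x$ be the set of neighbours of $x$ in $X$. For $u,v\in N_x$ write $u<v$ if $(u,v,x)$ is a pointed simplex. In an apartment containing $x$ this is strict inclusion of the sets $J$. It is transitive, because the simplices $\{u,v,x\}$ and $\{v,w,x\}$ lie in a common apartment.

If $u_1,u_2\in N_x$ have a common lower bound, they have a greatest one, denoted $u_1\wedge u_2$. We recall the reason from \cite{gk}. Take a common lower bound $u$ with $\ell(u,x)$ minimal, and let $u'$ be any other. In an apartment containing $\{u,u_1,x\}$ and $\{u',u_2,x\}$, minimality forces the set $J$ of $u$ to be the intersection of those of $u_1$ and $u_2$. Hence $u'\le u$.

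For a pointed simplex $\heta=(x_1,\ldots,x_k)$ with underlying simplex $\eta$, let $N_{\heta}$ be the set of $z$ such that $(z,x_1,\ldots,x_k)$ is a pointed simplex. This is a downward closed subset of $N_{x_k}$: it is all of $N_{x_k}$ if $k=1$, and consists of the $z<x_1$ otherwise. A subset $M\subset N_{\heta}$ is {\it stable} if $u_1\wedge u_2$ exists and lies in $M$ for all $u_1,u_2\in M$.

\medskip

A ccs $\cF$ is a covariant functor from the simplices of $X$, ordered by inclusion, to abelian groups. Its cohomology is that of the complex $C^j(X,\cF)=\prod_{\dim\sigma=j}\cF(\sigma)$, whose differential $\partial$ is the sum of the transition maps multiplied by the incidence numbers. We say that $\cF$ satisfies $\cS(k)$ if the sequence
\begin{equation}\label{loc}
\cF(\eta)\longrightarrow\prod_{z\in M}\cF(\eta\cup\{z\})\longrightarrow
\prod_{\substack{\{z,z'\}\subset M\\ \text{an edge}}}\cF(\eta\cup\{z,z'\}),
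\end{equation}
with maps the components of $\partial$, is exact for every pointed $(k-1)$-simplex $\heta$ and every stable $M\subset N_{\heta}$.

\begin{thm}[\cite{gk} Theorem 1.2]\label{main}
If $1\le k\le d$ and the ccs $\cF$ satisfies $\cS(k)$, then $H^k(X,\cF)=0$.
\end{thm}

Fix a vertex $z_0$. The {\it weight} of an edge path $y_0,\ldots,y_r$ is $\sum_i\ell(y_{i-1},y_i)$. The {\it height} $h(x)$ of a vertex $x$ is the least weight of an edge path from $z_0$ to $x$. For neighbours $x,y$, the difference $h(y)-h(x)$ is at most $\ell(x,y)$, and it is congruent to $\ell(x,y)$ modulo $d+1$ because $h(x)\equiv t(x)-t(z_0)$. Therefore
\begin{equation}\label{edge}
h(x)\le h(y)\quad\Longrightarrow\quad h(y)-h(x)=\ell(x,y)>0.
\end{equation}
So the vertices of a simplex have distinct heights, and listing them by increasing height gives a pointed simplex.

\begin{lem}\label{lower}
Let $x\ne z_0$ be a vertex and let $\nu$ be a neighbour of $x$ of least height. For $u\in N_x$ we have $h(u)<h(x)$ if and only if $\nu\le u$.
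\end{lem}

{\sc Proof:} The last edge of a path of least weight to $x$ shows that $h(\nu)<h(x)$. If $\nu<u$, then $\ell(\nu,u)=\ell(\nu,x)-\ell(u,x)$, and (\ref{edge}) gives
$$h(u)\le h(\nu)+\ell(\nu,u)<h(\nu)+\ell(\nu,x)=h(x).$$

For the converse choose a chamber $C\supset\{\nu,x\}$ and an apartment $\Sigma$ containing $C$ and $z_0$. The corresponding retraction $\rho$ fixes $z_0$ and preserves the weight of paths. Hence $h\circ\rho\le h$, and the heights of vertices of $\Sigma$ can be computed with paths in $\Sigma$.

Take $z_0$ as the origin of $\Sigma$. A vertex represented by $m\in\Z^{d+1}$ with $\min_jm_j=0$ has height $\sum_jm_j$. Indeed, the steps $e_J$ of a path from $z_0$ to it add up to $m+(a,\ldots,a)$ with $a\ge0$, and $a=0$ is attained by using steps with $|J|=1$. Represent $x$ by such an $m$ and put $Z=\{j\mid m_j=0\}$. The least coordinate of $m+e_J$ is $1$ if $Z\subset J$ and $0$ otherwise, so
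$$h(x+e_J)-h(x)=\begin{cases}|J|-(d+1)&\text{if }Z\subset J,\\ |J|&\text{otherwise.}\end{cases}$$
Thus $\nu=x+e_Z$, and every neighbour $v\in\Sigma$ of $x$ with $h(v)<h(x)$ satisfies $\nu\le v$.

Now let $u\in N_x$ with $h(u)<h(x)$. Taking $v=\rho(u)$ we get $\nu\le\rho(u)$. On an apartment containing $C$ and $\{u,x\}$, the map $\rho$ is a type preserving isomorphism onto $\Sigma$ which fixes $\nu$ and $x$. Hence $\nu\le u$.\hfill$\Box$

\medskip

{\sc Proof of Theorem \ref{main}:} For each $(k-1)$-simplex $\eta$, let $\heta=(x_1,\ldots,x_k)$ list its vertices by increasing height, and put
$$M(\eta)=\{z\mid \eta\cup\{z\}\text{ is a simplex and }h(z)<h(x_1)\}.$$
By (\ref{edge}) this is the set of $z\in N_{\heta}$ with $h(z)<h(x_k)$. It is empty if $x_k=z_0$. Otherwise Lemma \ref{lower}, applied to $x_k$, gives
\begin{equation}\label{up}
M(\eta)=\{z\in N_{\heta}\mid \nu\le z\}.
\end{equation}
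Any two elements of this set have the common lower bound $\nu$, so their greatest lower bound exists and is $\ge\nu$. Thus $M(\eta)$ is stable.

For a simplex $\sigma$ with at least $k$ vertices, let $\sigma^+$ be the face formed by its $k$ highest vertices, and let $\lambda(\sigma)\in\Z_{\ge0}$ be the sum of their heights. We make two observations.
\begin{itemize}
\item[(a)] If $\sigma\subset\tau$, then either $\sigma^+=\tau^+$ or $\lambda(\sigma)<\lambda(\tau)$.
\item[(b)] The simplices $\sigma$ of dimension $k-1$, $k$ or $k+1$ with $\sigma^+=\eta$ are exactly those which occur in (\ref{loc}) for $M=M(\eta)$.
\end{itemize}
By (a), the cochains which vanish on all $\sigma$ with $\lambda(\sigma)<n$ form a subcomplex $F_n$ of
$$F_0=[\,C^{k-1}(X,\cF)\longrightarrow C^k(X,\cF)\longrightarrow C^{k+1}(X,\cF)\,].$$
By (a) and (b), $F_n/F_{n+1}$ is the product, over all $\eta$ with $\lambda(\eta)=n$, of the sequences (\ref{loc}) for $M=M(\eta)$. It is therefore exact in the middle. So for a $k$-cocycle $c$ we can choose successively $(k-1)$-cochains $b_n\in F_n$ with $c-\partial(b_0+\ldots+b_n)\in F_{n+1}$. The sum $b=\sum_nb_n$ is finite on each simplex, and $c-\partial b\in\bigcap_nF_n=0$.\hfill$\Box$

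\medskip

The proof uses the exactness of (\ref{loc}) only for stable sets of the form (\ref{up}).

A {\it homological coefficient system} (hcs) $\cV$ is a contravariant functor from the simplices of $X$ to abelian groups. Its homology is that of the complex $C_j(X,\cV)=\bigoplus_{\dim\sigma=j}\cV(\sigma)$. It satisfies $\cS^*(k)$ if
\begin{equation}\label{hloc}
\bigoplus_{\substack{\{z,z'\}\subset M\\ \text{an edge}}}\cV(\eta\cup\{z,z'\})\longrightarrow
\bigoplus_{z\in M}\cV(\eta\cup\{z\})\longrightarrow\cV(\eta)
\end{equation}
is exact for every pointed $(k-1)$-simplex $\heta$ and every stable $M\subset N_{\heta}$.

\begin{thm}[\cite{gk} Theorem 1.7]\label{hmain}
If $1\le k\le d$ and the hcs $\cV$ satisfies $\cS^*(k)$, then $H_k(X,\cV)=0$.
\end{thm}

{\sc Proof:} By (a), the chains of degree $k+1$, $k$ and $k-1$ supported on simplices with $\lambda\le n$ form a complex $G_n$, and $G_{-1}=0$. By (a) and (b), $G_n/G_{n-1}$ is a direct sum of sequences (\ref{hloc}) with $M=M(\eta)$. By induction each $G_n$ is exact in the middle, and every $k$-cycle lies in some $G_n$.\hfill$\Box$

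\section{Hyperplane arrangements over local fields}\label{arr}

Let $K$ be a non-archimedean local field with prime element $\pi$. From now on $X$ is the Bruhat-Tits building of ${\rm PGL}_{d+1}(K)$. Its vertices are the homothety classes $[L]$ of lattices in $K^{d+1}$. Its pointed simplices are the tuples $\heta=([L_1],\ldots,[L_k])$ given by chains
\begin{equation}\label{chain}
\pi L_k=L_0\subsetneq L_1\subsetneq\ldots\subsetneq L_k.
\end{equation}
The elements $z$ of the finite set $N_{\heta}$ correspond to the lattices $L_z$ with $L_0\subsetneq L_z\subsetneq L_1$, ordered by inclusion. If $y\wedge z$ exists, then $L_{y\wedge z}=L_y\cap L_z$.

We recall de Shalit's coefficient systems \cite{ds}. Let $\cA$ be a non-empty, possibly infinite, set of lines in $K^{d+1}$, that is, of hyperplanes in the dual space. Let $R$ be a commutative ring and $\tE$ the exterior algebra over $R$ on the set $\cA$. Let $\delta$ be the graded derivation of $\tE$ with $\delta(e)=1$ for all $e\in\cA$; it satisfies $\delta^2=0$. For a finite subset $S\subset\cA$ let $e_S$ be the product of its elements, in some order.

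For lattices $P,Q$ with $\pi Q\subset P\subset Q$ put
$$\cA(Q/P)=\{e\in\cA\mid e\cap Q\not\subset P\}.$$
For $e$ in this set, the image of $e\cap Q$ is a line in the vector space $Q/P$ over the residue field. Let $D(Q/P)$ be the set of all $\delta(e_S)$, where $S\subset\cA(Q/P)$ is finite and the images of its elements form a linearly dependent family of lines in $Q/P$. These sets do not change if $P$ and $Q$ are multiplied by the same scalar.

For a simplex $\sigma$, let $I(\sigma)\subset\tE$ be the ideal generated by the sets $D(L/\pi L)$ for $[L]\in\sigma$. With $E=\ker\delta$, the two ccs in question are
$$\tA(\sigma)=\tE/I(\sigma),\qquad A(\sigma)=E/(E\cap I(\sigma)).$$

If $Q$ and $L$ are lattices with $\pi Q\subset L$, then $Q/(Q\cap L)$ embeds in $\pi^{-1}L/L$. Hence
\begin{equation}\label{emb}
D(Q/(Q\cap L))\subset D(\pi^{-1}L/L)\subset I([L]).
\end{equation}
Let $B(Q/P)$ be the exterior algebra on $\cA(Q/P)$ modulo the ideal generated by $D(Q/P)$. Two lines $e,e'$ with the same image in $Q/P$ are identified in it, as $\delta(ee')=e'-e$. So $B(Q/P)$ is the Orlik-Solomon algebra of a finite central arrangement over the residue field. Such an algebra is a free $R$-module (\cite{ot} Theorem 3.43).

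The following description of $\tA$ goes back in substance to \cite{ds}.

\begin{lem}\label{tensor}
Let $\eta$ be given by the chain (\ref{chain}). Then $\cA$ is the disjoint union of the sets $\cA(L_j/L_{j-1})$, and $I(\eta)$ is generated by the sets $D(L_j/L_{j-1})$, for $1\le j\le k$. Consequently multiplication gives an isomorphism of $R$-modules
$$B(L_1/L_0)\otimes_R\ldots\otimes_RB(L_k/L_{k-1})\cong\tA(\eta).$$
\end{lem}

{\sc Proof:} For each line $e$ the chain $e\cap L_0\subset\ldots\subset e\cap L_k$ jumps exactly once, which gives the partition of $\cA$. By (\ref{emb}) we have $D(L_j/L_{j-1})\subset I([L_{j-1}])\subset I(\eta)$.

Pointing $\eta$ at another vertex only permutes the sets $D(L_j/L_{j-1})$. So for the reverse inclusion it suffices to treat a generator $\delta(e_S)\in D(L_k/L_0)$. Take a non-trivial linear relation between generators of the images of the lines of $S$ in $L_k/L_0$. Let $j$ be maximal such that a line of $\cA(L_j/L_{j-1})$ occurs in it, and put $T=S\cap\cA(L_j/L_{j-1})$. Reducing the relation modulo $L_{j-1}$ shows that $\delta(e_T)\in D(L_j/L_{j-1})$. For $e\in T$, applying $\delta$ to $e\,e_T=0$ gives $e_T=e\,\delta(e_T)$. By the Leibniz rule, $\delta(e_S)=\pm\delta(e_T\,e_{S-T})$ therefore lies in the ideal generated by $\delta(e_T)$.\hfill$\Box$

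\begin{pro}\label{lift}
Let $y\in N_{\heta}$ and $c\in\tA(\eta\cup\{y\})$. There is a representative $f\in\tE$ of $c$ which lies in $I(\eta\cup\{z\})$ for every $z\in N_{\heta}$ such that $w=y\wedge z$ exists and $c$ maps to zero in $\tA(\eta\cup\{y,w\})$.
\end{pro}

{\sc Proof:} Let $E'$ and $E''$ be the exterior algebras on $\cA(L_y/L_0)$ and on its complement in $\cA$. The quotient
$$B=B(L_1/L_y)\otimes_RB(L_2/L_1)\otimes_R\ldots\otimes_RB(L_k/L_{k-1})$$
of $E''$ is a free $R$-module. Choose elements $b_i\in E''$ representing a basis of it. By Lemma \ref{tensor} we have $\tA(\eta\cup\{y\})=B(L_y/L_0)\otimes_RB$, so $c$ has a representative $f=\sum_ia_ib_i$ with $a_i\in E'$.

Now let $z$ and $w$ be as in the statement. By Lemma \ref{tensor} again,
$$\tA(\eta\cup\{y,w\})=(E'/I')\otimes_RB,$$
where $I'$ is the ideal of $E'$ generated by $D(L_w/L_0)$ and $D(L_y/L_w)$. Since $f$ vanishes in this module and the $b_i$ give a basis of $B$, all $a_i$ lie in $I'$. But (\ref{emb}) shows that $D(L_w/L_0)\subset I(\eta)$ and, because $L_w=L_y\cap L_z$, that $D(L_y/L_w)\subset I(z)$. Hence $f\in I(\eta\cup\{z\})$.\hfill$\Box$

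\begin{thm}[\cite{gk} Theorem 2.6]\label{os}
For every $\cA$ and $R$, condition $\cS(k)$ holds for $\tA$ and for $A$ in all degrees $1\le k\le d$.
\end{thm}

{\sc Proof:} We prove that (\ref{loc}) is exact for $\cF=\tA$ by induction on $|M|$, the case $M=\emptyset$ being trivial. Let $(c_z)_{z\in M}$ lie in the kernel of the second map. As in \cite{gk} we remove a maximal element $y$ of $M$. The set $M'=M-\{y\}$ is stable, so by induction we may assume that $c_z=0$ for all $z\in M'$.

Let $z\in M'$. The vertex $w=y\wedge z$ lies in $M$, and $w<y$ because $y$ is maximal. Thus $c_w=0$, and the cocycle condition at $\eta\cup\{y,w\}$ says that $c_y$ maps to zero there. So Proposition \ref{lift} gives a representative $f$ of $c_y$ which vanishes in $\tA(\eta\cup\{z\})$ for all $z\in M'$. Up to sign, the class of $f$ in $\tA(\eta)$ is a preimage of $(c_z)_{z\in M}$.

Finally, fix $e\in\cA$. The map $f\mapsto\delta(ef)=f-e\,\delta(f)$ is a projection of $\tE$ onto $E$. It preserves each ideal $I(\sigma)$, since the generators of $I(\sigma)$ are killed by $\delta$. So $A$ is a direct summand of the ccs $\tA$ and inherits $\cS(k)$.\hfill$\Box$

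\begin{cor}[de Shalit's conjecture; \cite{gk} Corollary 2.7]
We have $H^k(X,\tA)=H^k(X,A)=0$ for all $k\ge1$.
\end{cor}

{\sc Proof:} For $k\le d$ combine Theorems \ref{main} and \ref{os}. For $k>d$ there are no $k$-simplices.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{al}{\it G. Alon}, Cohomology of local systems coming from $p$-adic hyperplane arrangements, Israel J. Math.
\bibitem{be}{\it M. Bestvina}, Non-positively curved aspects of Artin groups of finite type, Geom. Topol. {\bf 3} (1999), 269--302
\bibitem{bs}{\it M. Bestvina and G. Savin}, Bounded contractions for affine buildings, arXiv:1708.03707
\bibitem{br}{\it K. S. Brown}, Buildings, Springer (1989)
\bibitem{cmw}{\it R. Charney, J. Meier and K. Whittlesey}, Bestvina's normal form complex and the homology of Garside groups, Geom. Dedicata {\bf 105} (2004), 171--188
\bibitem{ds}{\it E. de Shalit}, Residues on buildings and de Rham cohomology of $p$-adic symmetric domains, Duke Math. J. {\bf 106} (2001), 123--191
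\bibitem{gk}{\it E. Grosse-Kl\"onne}, Acyclic coefficient systems on buildings, Compositio Math. {\bf 141} (2005), 769--786; statements are numbered as in arXiv:1408.3349
\bibitem{hu}{\it J. Huang}, Bestvina metric and tree reduction for $K(\pi,1)$-conjecture, arXiv:2602.17982
\bibitem{hp}{\it J. Huang and P. Przytycki}, 353-combinatorial curvature and the $3$-dimensional $K(\pi,1)$ conjecture, arXiv:2509.06914
\bibitem{ms}{\it R. Meyer and M. Solleveld}, Resolutions for representations of reductive $p$-adic groups via their buildings, arXiv:0902.4856
\bibitem{ot}{\it P. Orlik and H. Terao}, Arrangements of hyperplanes, Grundlehren Math. Wiss. {\bf 300}, Springer (1992)
\end{thebibliography}
\end{document}
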